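\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OO}[1]{O\left(#1\right)}
\newcommand{\Om}[1]{\Omega\left(#1\right)}
\newcommand{\sort}[1]{\mathrm{Sort}\left(#1\right)}
\newcommand{\MB}{\frac{M}{B}}
\newcommand{\NB}{\frac{N}{B}}
\newcommand{\NM}{\frac{N}{M}}
\newcommand{\ins}{\textsc{Insert}}
\newcommand{\deckey}{\textsc{DecreaseKey}}
\newcommand{\update}{\textsc{Update}}
\newcommand{\delete}{\textsc{Delete}}
\newcommand{\extmin}{\textsc{ExtractMin}}
\newcommand{\findmin}{\textsc{FindMin}}
\newcommand{\create}{\textsc{Create}}
\newcommand{\add}{\textsc{Add}}
\newcommand{\canc}{\textsc{Cancel}}
\newcommand{\select}{\textsc{Select}}
\newcommand{\route}{\textsc{Route}}
\newcommand{\clean}{\textsc{Clean}}
\newcommand{\cut}{\textsc{Cut}}
\newcommand{\serve}{\textsc{Serve}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

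\title{Optimal Cache-Oblivious Priority Queues with Decrease-Key\\ and an Application to Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give cache-oblivious priority queues that, for block size $B$ and main memory size $M$, store $N$ elements in $\OO{\NB}$ blocks and support \update\ (\ins\ or \deckey, whichever applies) in $\OO{\frac1B\log_{\MB}\NB}$ amortized I/Os, and \extmin\ and \delete\ in $\OO{\frac1B\log_2\NM}$ amortized I/Os. They are deterministic and comparison-based. If keys may be hashed and $M\ge B\log^\varepsilon N$, the second bound drops to expected $\OO{\frac1B\log_{\log N}\NM}$. Earlier structures either reach this \update\ bound at the price of $\Omega(1)$ I/Os per extraction [Iacono, Jacob and Tsakalidis, ESA 2019], or make \update\ as expensive as an extraction [Chowdhury and Ramachandran, TALG 2018], [Jiang and Larsen, SODA 2019].

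We also prove matching lower bounds. In the comparison model, neither the cost of \update\ nor the combined cost of \update\ and \extmin\ can be improved. In the cell-probe model, the combined cost is $\Om{\frac1B\log_{\log N}\NM}$ for all $B\ge\log N$. The previous bound was $\Om{\frac1B\log_{\log N}B}$ [Eenberg, Larsen and Yu, STOC 2017].

As an application, single-source shortest paths in undirected graphs with positive weights can be computed deterministically and cache-obliviously in $\OO{V+\sort{E}}$ I/Os whenever $B\ge\log V$.
\end{abstract}

\section{Introduction}

A priority queue maintains a set of $N$ \emph{elements} (\emph{key}, \emph{priority}) with distinct keys. We consider the following operations:
\begin{itemize}
\item \update$(k,p)$: If no element has key $k$, insert $(k,p)$. Otherwise, lower the priority of $k$ to $p$ if $p$ is smaller. This covers both \ins\ and \deckey.
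\item \delete$(k)$: Remove the element with key $k$, if there is one.
\item \findmin$()$: Return an element of smallest priority.
\item \extmin$()$: Return an element of smallest priority and remove it.
\end{itemize}
The caller knows neither whether $k$ is present nor its current priority. We refer to \delete\ and \extmin\ as \emph{removals}.

In the \emph{I/O model} \cite{AV88}, data moves in blocks of $B$ words between a disk and a main memory of $M$ words, and only these transfers are counted. An element takes $O(1)$ words. A \emph{cache-aware} algorithm knows $M$ and $B$. A \emph{cache-oblivious} algorithm \cite{FLPR99} does not, and is analyzed under optimal block replacement. Our upper bounds make the usual assumptions that $M=\Omega(B^2)$ and that $M/B$ exceeds a suitable constant. In asymptotic bounds, $\log_ab$ stands for $\max\{1,\log_ab\}$. We use three known cache-oblivious tools, each in linear space:
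\begin{itemize}
\item sorting $x$ items in $\sort{x}=\OO{1+\frac xB\log_{\MB}\frac xB}$ I/Os \cite{FLPR99};
\item selection among $x$ items in $\OO{1+\frac xB}$ I/Os, by the algorithm of \cite{BFPRT73};
\item an \emph{ordinary queue} on at most $x$ items, which inserts an item, or finds or extracts the smallest one, in $\OO{\frac1B\log_{\MB}\frac xB}$ amortized I/Os \cite{ABDHM07}.
\end{itemize}

The standard use of \update\ is Dijkstra's algorithm for \emph{single-source shortest paths (SSSP)}. On a graph with $V$ nodes and $E$ edges it makes up to $E$ updates but only $V$ extractions, so the two costs are worth studying separately.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lll}
 & \update & \extmin, \delete\\\hline
\cite{BFMZ04,CR18} & $\frac1B\log_2\NM$ & $\frac1B\log_2\NM$\\
\cite{IJT19} & $\frac1B\log_{\frac\lambda B}\NB$ & $\lceil\frac{\lambda^\varepsilon}{B}\log_{\frac\lambda B}\NB\rceil\log_{\frac\lambda B}\NB$\\
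New & $\frac1B\log_{\MB}\NB$ & $\frac1B\log_2\NM$\\
New$^*$ & $\frac1B\log_{\MB}\NB$ & $\frac1B\log_{\log N}\NM$\\\hline
\cite{KS96} & $\frac1B\log_2\NB$ & $\frac1B\log_2\NB$\\
\cite{JL19}$^*$ & $\frac1B\log_{\log N}\NB$ & $\frac1B\log_{\log N}\NB$
\end{tabular}
\caption{Amortized I/O-bounds of priority queues with \deckey. The upper group is cache-oblivious and the lower group is cache-aware. $^*$Expected bounds, using hashing and $M\ge B\log^\varepsilon N$.}
\label{tab:pq}
\end{table}

\subsection{Previous work}

Without \deckey, all operations can be supported at the per-element cost of sorting \cite{FJKT99,ABDHM07}. In the cache-aware model, insertions can even take $O(1/B)$ I/Os \cite{BGI25}. With \deckey, the tournament tree of Kumar and Schwabe \cite{KS96} and the cache-oblivious heaps of Brodal et al.\ \cite{BFMZ04} and of Chowdhury and Ramachandran \cite{CR18} pay a base-$2$ logarithm for every operation. Jiang and Larsen \cite{JL19} save a factor of $\log\log N$ with a randomized cache-aware structure. Lazy B-trees \cite{RW25} address a different regime, with bounds of at least one I/O per operation.

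Eenberg, Larsen and Yu \cite{ELY17} proved that some operation costs $\Om{\frac1B\log_{\log N}B}$ I/Os in the cell-probe model. This matches \cite{JL19} when $B=N^{\Omega(1)}$. It gives only $\Omega(1/B)$ when $B$ is polylogarithmic in $N$.

Closest to our upper bounds is the work of Iacono, Jacob and Tsakalidis \cite{IJT19}, who make \update\ cheaper by making removals slower. Their bounds (Table~\ref{tab:pq}) depend on a parameter $\lambda$. We compare with $\lambda=O(M)$, the range in which their base case fits in main memory. Their \update\ reaches the sorting bound when $\lambda$ is tuned to $M$. Their bound for a removal is at least one I/O, their space is $\OO{\NB\log_{\frac\lambda B}\NB}$ blocks, and a removed key may not be inserted again.

For undirected graphs, breadth-first search takes $O(V+\sort E)$ I/Os \cite{MR99}. For SSSP on dense undirected graphs, the best bounds we know of are $\OO{V+\frac EB\log_2\frac VM}$ cache-obliviously \cite{BFMZ04,CR18} and expected $\OO{V+\frac EB\log_{\log V}\frac VB}$ in the cache-aware model \cite{JL19}. Sparse graphs admit other bounds \cite{MZ06}.

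\subsection{Our contributions}

We show that a fast \update\ does not require slower removals. Our deterministic queue (Theorem~\ref{thm:pq}(a)) supports \update\ in $\OO{\frac1B\log_{\MB}\NB}$ and removals in $\OO{\frac1B\log_2\NM}$ amortized I/Os. It has no tuning parameter, uses linear space, and allows keys to be reinserted. For every $\lambda=O(M)$ its bounds are at least as good as those of \cite{IJT19}. With hashing, removals take expected $\OO{\frac1B\log_{\log N}\NM}$ I/Os (Theorem~\ref{thm:pq}(b)). This makes the bound of \cite{JL19} cache-oblivious and lowers its \update\ cost to the sorting bound.

Let $t_U$ and $t_E$ be the expected amortized costs of \update\ and \extmin. For $N$ larger than a constant times $M$, we prove:
\begin{itemize}
\item In the comparison model, $t_U=\Om{\frac1B\log_{\MB}\NB}$ regardless of $t_E$, and $t_U+t_E=\Om{\frac1B\log_2\NM}$ (Theorems~\ref{thm:lbu} and~\ref{thm:lbc}). Our deterministic queue meets both bounds at once.
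\item In the cell-probe model, $t_U+t_E=\Om{\frac1B\log_{\log N}\NM}$ for all $B\ge\log N$ (Theorem~\ref{thm:lbp}). Our randomized queue meets this bound. In this range, the gap between \cite{ELY17} and \cite{JL19} is therefore closed.
\end{itemize}
Finally, we solve undirected SSSP in $\OO{V+\sort E+\frac VB\log_2\frac VM}$ I/Os (Theorem~\ref{thm:sssp}). The last term is $O(V)$ when $B\ge\log V$.

We do not determine the cell-probe complexity for $B=o(\log N)$. We also do not rule out that a structure which is not comparison-based has a cheaper \update.

\subsection{Our approach}

Every \update\ puts a time-stamped \emph{copy} of its element in an ordinary queue $Q$, and every removal issues a \emph{tombstone}. The difficulty is to recognize the copies that tombstones have made obsolete. We keep the tombstones in runs of geometrically increasing size, as in the logarithmic method \cite{BS80}. They play the role of the delete signals of \cite{KS96,BFMZ04,CR18}. In contrast to those structures, updates do not travel through the levels.

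Instead, each run of tombstones takes a \emph{batch} of the smallest copies out of $Q$, and is compared with all copies that its level has seen so far. After that, the run cannot affect any copy below the new minimum of $Q$, which we call its \emph{horizon}. The run needs no attention until the true minimum reaches the horizon. By then its whole batch is dead, and the dead copies pay for taking a new batch.

A large batch may be sorted in vain, while a small one may not pay for rereading the run. The right size depends on $M$ and $B$. We find it obliviously, by doubling the size when a batch is used up and halving it when a batch is returned to $Q$. The work inside a level is done by a structure that we call a \emph{pool}. With hashing, one pool covers $\Theta(\log\log N)$ binary levels. Here we borrow from \cite{JL19} the idea of using small filters to send a tombstone only where it may be needed.

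Our cell-probe bound uses the tree-shaped operation sequence of \cite{ELY17}, with one essential change. Their deletions almost never hit a stored key, whereas ours hit the keys of each level with probability inversely proportional to the height. A short fingerprint can certify a miss, but certifying a hit takes $\Omega(\log N)$ bits. The data structure does not learn in time which deletions are hits, so it has to reread a constant fraction of them at every level.

\section{Cache-oblivious pools}
\label{sec:pool}

A \emph{copy} $(k,p,t)$ records a call of \update$(k,p)$ at time $t$. A \emph{tombstone} $(k,t)$ records a removal of key $k$ at time $t$, and it \emph{kills} all copies $(k,p,t')$ with $t'<t$. A copy is \emph{dead} if a tombstone issued so far kills it, and \emph{live} otherwise. We order copies lexicographically by $(p,k,t)$, and ``smaller'' always refers to this order. A \emph{threshold} is a copy or $\infty$.

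The smallest live copy of a key is its \emph{best} copy. The best copies are exactly the elements of the priority queue. Two live copies of the same key die at the same time. Hence \emph{an existing copy that is not best never becomes best}.

Let $u\ge1$ and $\beta\ge2$ be powers of two. A $(u,\beta)$-\emph{pool} represents a set of at most $2\beta u$ copies, its \emph{content}. The caller is responsible for this size bound, and never adds the same copy twice. All arrays below are key-sorted. The \emph{interface operations} are:
\begin{itemize}
\item \create$(S)$: Create a pool with content $S$.
\item \add$(P)$: Add an array $P$ of at most $u$ copies to the content.
\item \canc$(D)$: Given an array $D$ of at most $u$ issued tombstones, remove from the content all copies that they kill.
\item \select$(\theta)$: This may only be called if all copies of the content that are smaller than $\theta$ are live. Let $A$ consist of the smallest such copy of each key. If $|A|\le u$, return $(A,\theta)$. Otherwise, return the $u$ smallest copies of $A$, together with the $(u+1)$-st as a threshold. The content does not change.
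\end{itemize}

\begin{theorem}\label{thm:pool}
A $(u,\beta)$-pool can be kept in $O(\beta u)$ words, including its workspace. If $u=\Omega(\beta B)$ and $M/B$ is at least a sufficiently large constant times $\beta$, then \create\ takes $O(\beta u/B)$ I/Os and the other operations take $O(u/B)$ amortized I/Os. These bounds hold
\begin{enumerate}
\item[(a)] deterministically and using only comparisons, if $\beta=2$;
\item[(b)] in expectation, if keys are $w$-bit words and $\beta^3=O(w)$.
\end{enumerate}
\end{theorem}

For part (a), we keep the content in one key-sorted array of size at most $4u$. Every operation then consists of $O(1)$ scans and at most one selection. The rest of this section proves part (b), for any sequence of operations whose arguments, viewed as sets, do not depend on the random choice made next.

Draw an odd integer $a<2^w$ uniformly at random. In part (b), ``key-sorted'' means sorted by $ak\bmod2^w$. The \emph{row} of key $k$ consists of the leading $\min\{w,\log_2(\beta^2u)\}$ bits of this number. Thus a key-sorted array is also sorted by row. Two distinct keys have the same row with probability at most $2/(\beta^2u)$ \cite{DHKP97}.

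We partition the order of copies into intervals called \emph{chunks}, which are listed in a directory. Each chunk has a list of \emph{stored} copies from its interval and a list of \emph{pending} tombstones. Each list is a concatenation of key-sorted runs, kept in linked pages of $\Theta(u)$ words. A packed \emph{table} has one bit for every row and chunk, and is stored row by row.

\subsection{Invariants}

\begin{enumerate}
\item[P1.] Every chunk stores at most $2u$ copies (at most $3u$ during an operation).
\item[P2.] The bit of row $\rho$ and chunk $C$ is set exactly if $C$ stores a copy in row $\rho$. It is set for the row of every tombstone pending at $C$.
\item[P3.] If a stored copy is not in the content, then a tombstone that kills it is pending at its own chunk or at an earlier one.
\item[P4.] Every live copy of the content is stored, unless the content has a smaller live copy with the same key.
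\end{enumerate}

\subsection{Auxiliary operations}

\paragraph{Algorithm.}
\begin{itemize}
\item \route$(D)$ scans the tombstones $D$ along with the table. It appends each tombstone to the pending list of the \emph{first} chunk whose bit is set in the tombstone's row. If there is no such chunk, the tombstone is dropped.
\item \clean$(C)$ merges the runs of chunk $C$ and removes the stored copies that its pending tombstones kill. It empties the pending list and recomputes the bits of $C$. Then it calls \route\ on the latest of these tombstones for each key, considering only chunks after $C$.
\item \cut$(C)$ is applied to a chunk that has just been cleaned. Using selection and scans, it replaces $C$ by at most three chunks that store at most $u$ copies each, and computes their bits.
\end{itemize}

\paragraph{Correctness.}
If a routed tombstone kills a copy stored in a chunk $C'$ under consideration, then the bit of its row is set for $C'$. So the tombstone is placed at $C'$ or earlier. The latest tombstone of a key kills every copy that the earlier ones kill. Hence \clean\ preserves P3. It removes only dead copies, which preserves P4. Once the first chunk has been cleaned, P3 implies that all its copies belong to the content.

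\subsection{Interface operations}

\paragraph{Algorithm.}
\begin{itemize}
\item \add$(P)$ distributes $P$ to the chunks and sets the corresponding bits. It then applies \clean\ and \cut\ to each chunk that stores more than $2u$ copies.
\item \canc$(D)$ calls \route$(D)$.
\item \select$(\theta)$ cleans the first chunk and, among its copies smaller than $\theta$, keeps only the smallest of each key. While this chunk stores at most $u$ copies and there is a second chunk whose interval starts below $\theta$, it fuses the two chunks and repeats the previous step. It then computes the answer from the first chunk, by selection and scans, and applies \cut\ to that chunk.
\item \create$(S)$ starts with one empty chunk and adds $S$ in pieces of at most $u$ copies.
\end{itemize}
After every $\beta$ operations we \emph{rebuild}: we clean all chunks from first to last, merge their copies, and apply the procedure of \create\ to the result. The content is unchanged by this.

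\paragraph{Correctness.}
The copies dropped by \select\ belong to the content and are smaller than $\theta$, so they are live. Each has a smaller live copy of the same key in the content, and this remains true until both die. Hence P4 is preserved. By P3 and P4, after each repetition the copies of the first chunk that are smaller than $\theta$ are exactly the members of $A$ in its interval. When the loop stops, either this interval contains all of $A$, or it lies below $\theta$ and contains more than $u$ members of $A$. In both cases it determines the answer. During a rebuild no tombstone remains pending, so at most $2\beta u$ copies survive.

\subsection{Analysis}

A \emph{phase} consists of the procedure of \create, the next $\beta$ operations, and the final cleaning of all chunks. A chunk that overflows in \add\ has received at least $u$ copies since it was formed. A phase adds $O(\beta u)$ copies, and each \select\ calls \cut\ once. So a phase creates $O(\beta)$ chunks, and thus makes $O(\beta)$ fusions and $O(\beta)$ calls of \clean\ and \route. In particular, each list consists of $O(\beta)$ runs.

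At most $\beta u$ tombstones are pending at any time, because forwarding does not duplicate them. The table has $O(\beta^3u)$ bits, which is $O(u)$ words. This proves the space bound.

Main memory holds the directory and one block from each of $O(\beta)$ runs. So every merge and every distribution takes one scan plus $O(\beta)=O(u/B)$ I/Os. A phase therefore costs $O(\beta u/B)$ I/Os, plus $O(1/B)$ for each time a tombstone is routed. The latter charge also pays for reading the tombstone in \clean.

Let $\mathcal K$ be the set of keys that occur in the content at the start of the phase or in the arguments of its operations. It has size $O(\beta u)$ and does not depend on $a$. Let $Z$ be the number of keys of $\mathcal K$ that share a row with another key of $\mathcal K$. Then
\[
\mathbb E[Z]\le\frac{2|\mathcal K|^2}{\beta^2u}=O(u).
\]
A call \clean$(C)$ forwards at most one tombstone per key. By P2, that key is either stored in $C$ or counted by $Z$, so at most $3u+Z$ tombstones are forwarded. Hence a phase routes $O(\beta u)$ tombstones in expectation. This completes the proof of Theorem~\ref{thm:pool}.

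\section{Cache-oblivious priority queues}

\subsection{Data structure}

We divide the operations into \emph{epochs}. Let $n$ be the number of elements at the start of an epoch, or $2$ if there are fewer. The epoch lasts for $\lceil n/2\rceil$ operations, and its initial elements are treated as copies with time $0$. We keep a log of its copies and tombstones. At the end of the epoch, we sort the log by key to find the remaining elements, and start afresh.

For the deterministic queue, let $\beta=2$. For the randomized queue, fix $\varepsilon\in(0,1]$ and let $\beta$ be the largest power of two with $\beta^3\le\log^\varepsilon n$, or $2$ if that is larger. All pools use the same multiplier $a$.

Let $u_0<u_1<\dots<u_L$ be the sequence that starts with $1,\beta,\beta^2,\dots$ and is truncated so that $u_L$ is the smallest power of two that is at least $n$. Put $\beta_i=u_{i+1}/u_i\le\beta$. The structure consists of an ordinary queue $Q$ of copies, initially empty, and \emph{levels} $0,\dots,L-1$. Level $i$ has
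\begin{itemize}
\item a $(u_i,\beta_i)$-pool $\Pi_i$;
\item a key-sorted array $S_i$ of at most $u_i$ copies, and a threshold $\theta_i$;
\item $\beta_i-1$ \emph{slots}, which are initially free.
\end{itemize}
Slot $s$ of level $i$ has a \emph{quota} $r_s\in\{1,2,4,\dots,u_i\}$, initially $u_i$. It also has a \emph{batch} $P_s$ of at most $r_s$ copies and a threshold $\varphi_s$, its \emph{horizon}. A free slot has $P_s=\emptyset$ and $\varphi_s=\infty$. An occupied slot additionally holds a key-sorted array $D_s$ of exactly $u_i$ tombstones. The pools and the arrays $S_i$ hold duplicates, so operations on them never change a batch.

We let $S_L$ be the set of initial copies and put $\theta_L=\infty$. To \emph{refresh} level $i$ means to compute $(S_i,\theta_i)$. Let $t_i$ be the moment of its latest refresh, and let $t_L$ be the start of the epoch. We will always have $\theta_0\le\dots\le\theta_L$, and we maintain the following invariants.
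\begin{enumerate}
\item[Q1.] Every live copy created by an \update\ of this epoch is in $Q$ or in a batch.
\item[Q2.] At moment $t_i$, the queue $Q$ contains no copy smaller than $\theta_i$, and $S_i$ is exactly the set of best copies smaller than $\theta_i$.
\item[Q3.] For a slot $s$ of level $i$, all copies of $P_s$ are smaller than $\varphi_s$ and than $\theta_{i+1}$. If $\varphi_s<\theta_{i+1}$, then $|P_s|=r_s$.
\item[Q4.] The content of $\Pi_i$ is contained in the union of $S_{i+1}$ and the batches of level $i$.
\end{enumerate}

\subsection{Algorithms}

\subsubsection{Serving a slot}

\paragraph{Algorithm.}
The auxiliary operation \serve$(i,s)$ acts on an occupied slot $s$ of level $i$.
\begin{enumerate}
\item Discard $P_s$ and all batches of levels $j<i$. Set the horizons of levels $j<i$ to $\infty$.
\item Extract from $Q$ its $r_s$ smallest copies, stopping early if no copy smaller than $\theta_{i+1}$ remains. Sort them by key, store them as $P_s$, and \add\ them to $\Pi_i$. Set $\varphi_s$ to the minimum of $Q$, or to $\infty$ if $Q$ is empty.
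\item Call \canc$(D_s)$ on $\Pi_i$. Merge the fewer than $u_i$ tombstones of all levels $j<i$ into a temporary array, and call \canc\ on $\Pi_i$ with this array as well.
\item Let $\theta$ be the minimum of $\theta_{i+1}$ and all horizons of level $i$. Set $(S_i,\theta_i)$ to the result of \select$(\theta)$ on $\Pi_i$.
\item For $j=i-1,\dots,0$: replace $\Pi_j$ by \create$(S_{j+1})$, and set $(S_j,\theta_j)$ to the result of \select$(\theta_{j+1})$ on $\Pi_j$.
\end{enumerate}
An epoch begins by executing Step 5 for $j=L-1,\dots,0$.

\paragraph{Correctness.}
We argue by induction over time. We show below that every copy discarded in Step 1 is dead or has been returned to $Q$ by the caller, so Q1 is preserved. Steps 1 and 2 establish Q3. The next lemma gives Q2.

\begin{lemma}\label{lem:serve}
In Step 4, the content of $\Pi_i$ includes every best copy smaller than $\theta$, and it includes no dead copy smaller than $\theta$.
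\end{lemma}

\begin{proof}
The pool $\Pi_i$ was created from $S_{i+1}$ at moment $t_{i+1}$. At that moment all batches of levels $j\le i$ were empty, and no slot of a level $j>i$ has changed since. Let $c<\theta$ be a copy.

Suppose that $c$ is best. If it existed at moment $t_{i+1}$, it was best then, so $c\in S_{i+1}$ by Q2. Otherwise, by Q1, it is in $Q$ or in a batch of a level $j\le i$. It is not in $Q$, because $c<\varphi_s$. The batches of levels $j<i$ are empty. So in both cases $c$ was put in $\Pi_i$, and being live it has not been cancelled.

Now suppose that $c$ is in the content and is killed by a tombstone $d$. If $c\in S_{i+1}$, then $c$ was live at moment $t_{i+1}$. Otherwise $c$ was later extracted from $Q$. By Q2, at moment $t_{i+1}$ there was no copy smaller than $\theta_{i+1}$ in $Q$, and no batch that was nonempty then has been returned since. So $c$ was created after $t_{i+1}$. In both cases $d$ was issued after $t_{i+1}$, and it now lies in a level $j\le i$.

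If $j<i$, then Step 3 has removed $c$. So $d\in D_{s'}$ for a slot $s'$ of level $i$. Consider the latest call \serve$(i,s')$, possibly the current one. It took place after $d$ was issued, and hence after $c$ was created. If $c$ was in $\Pi_i$ after Step 2 of that call, it was removed in Step 3. If it entered $\Pi_i$ later, then it was in $Q$ after that Step 2, because the batches of levels below $i$ were empty. This gives $c\ge\varphi_{s'}\ge\theta$. Both cases are contradictions.
\end{proof}

Hence the call of \select\ in Step 4 is legal, and it returns exactly the best copies smaller than $\theta_i$. Since $\theta_i\le\varphi_s$, Invariant Q2 holds for level $i$. Step 5 passes it on to the levels $j<i$.

\subsubsection{Updating and deleting}

\paragraph{Algorithm.}
\update\ inserts a new copy into $Q$. \delete$(k)$ issues a tombstone and proceeds as follows.
\begin{enumerate}
\item Find the smallest level $i$ with a free slot $s$. Merge the new tombstone and all tombstones of levels $j<i$ into $D_s$.
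\item For each slot of the levels $j<i$: reinsert its batch into $Q$, halve its quota unless it is $1$, and free the slot.
\item Call \serve$(i,s)$.
\end{enumerate}

\paragraph{Correctness.}
The slots form a mixed-radix counter of the tombstones, whose number stays below $u_L$. So level $i$ exists and $|D_s|=u_i$. Moreover, level $j$ is refreshed whenever the number of tombstones becomes a multiple of $u_j$. Thus \emph{between operations, fewer than $u_j$ tombstones have been issued since $t_j$}. No copy is lost, and since $s$ was free, Q4 is preserved.

\subsubsection{Finding and extracting the minimum}

\paragraph{Algorithm.}
\extmin\ is \findmin\ followed by \delete\ of the returned key. \findmin\ repeats the following steps.
\begin{enumerate}
\item If the smallest copy of $S_0\cup Q$ exists and is smaller than $\theta_0$, return it.
\item Otherwise, if $\theta_0=\infty$, report that the queue is empty.
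\item Otherwise, let $i$ be the largest index with $\theta_i=\theta_0$, and let $s$ be a slot of level $i$ with $\varphi_s=\theta_0$. Double $r_s$ unless it equals $u_i$, and call \serve$(i,s)$. We say that $s$ \emph{expires}.
\end{enumerate}

\paragraph{Correctness.}
No tombstone has been issued since $t_0$, and $Q$ has changed since then only by receiving new copies. By Q2, the copies of $S_0\cup Q$ that are smaller than $\theta_0$ are therefore live, and they include all best copies smaller than $\theta_0$. This justifies Steps 1 and 2. It also shows that in Step 3 no live copy is smaller than $\theta_0$.

In Step 3 we have $i<L$ and $\theta_i<\theta_{i+1}$. Suppose that the latest \select\ on $\Pi_i$ returned a threshold smaller than its argument. Then $S_i$ consisted of $u_i$ live copies with distinct keys, all smaller than $\theta_0$. Fewer than $u_i$ tombstones have been issued since, so one of them is still live, a contradiction. Hence $\theta_i$ equals that argument. As $\theta_i<\theta_{i+1}$, the argument was a horizon of level $i$, so the slot $s$ exists.

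By Q3, the batch $P_s$ and all batches of levels $j<i$ are smaller than $\theta_0$, so all discarded copies are dead. Also by Q3, \emph{an expiry permanently discards at least $r_s$ copies}, where $r_s$ is the quota before doubling. In particular, the loop terminates.

It remains to check Q4. Since $Q$ has no copy smaller than $\theta_0$, the threshold $\theta$ in Step 4 of \serve\ is at least the old value of $\theta_0$. By Lemma~\ref{lem:serve}, the old batch $P_s$ has then left the content of $\Pi_i$. So Q4 is restored, and the content never exceeds $u_{i+1}+\beta_iu_i=2\beta_iu_i$ copies, as pools require.

\subsection{Analysis}

Consider one epoch, and let $X$ be its number of removals.

\begin{lemma}\label{lem:count}
Let $e_i$ be the number of calls of \serve\ on level $i$. For every set $I$ of levels, $\sum_{i\in I}e_iu_i\le2X|I|+n$. The number of operations on $Q$, and the total size of all batches formed, are $O(n)$.
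\end{lemma}

\begin{proof}
\delete\ fills a slot of level $i$ at most $X/u_i$ times. A quota starts at its maximum, so it is doubled at most as often as it is halved. It is halved at most once each time its slot is filled. Thus at most $X/u_i$ expiries on level $i$ double a quota. Every other expiry on level $i$ permanently discards $u_i$ copies, and the epoch has at most $n$ updates. This proves the first claim.

For the second claim, let $\Phi$ be the sum of all quotas. Initially $\Phi=u_L-1<2n$. A doubling raises $\Phi$ by at most the number of discarded copies, so the total increase is at most $n$. Freeing a slot with $r_s\ge2$ returns at most $r_s$ copies to $Q$ and lowers $\Phi$ by $r_s/2$. Freeing a slot with $r_s=1$ returns at most one copy, and slots are freed at most $X$ times. So at most $6n+X$ copies are returned, and $Q$ undergoes $O(n)$ insertions and extractions. Apart from these, the minimum of $Q$ is inspected $O(1)$ times per operation and per expiry. There are at most $n$ expiries.
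\end{proof}

\begin{theorem}\label{thm:pq}
There are cache-oblivious priority queues that, on $N$ current elements, use $\OO{1+\NB}$ blocks and support \update\ and \findmin\ in $\OO{\frac1B\log_{\MB}\NB}$ amortized I/Os, and \extmin\ and \delete\ in
\begin{enumerate}
\item[(a)] $\OO{\frac1B\log_2\NM}$ amortized I/Os, deterministically and using only comparisons;
\item[(b)] $\OO{\frac1B\log_{\log N}\NM}$ amortized I/Os, if keys are words of $w\ge\log N$ bits and $M\ge B\log^\varepsilon N$ for a constant $\varepsilon>0$. In this case all I/O-bounds are in expectation, and the answers are always correct.
\end{enumerate}
\end{theorem}

\begin{proof}
Level $i$ occupies $O(u_{i+1})$ words, including its workspace. So the whole structure occupies $O(n)$ words. We lay out the levels in increasing order at the start of the address space.

For a small constant $c>0$, the levels with $u_{i+1}\le cM$ fit in a third of main memory. Optimal replacement does at least as well as a strategy that keeps them there and reserves another third for $Q$. If $n$ is less than a small constant times $M$, the whole epoch runs in the first third without I/Os. As usual, we ignore the $O(1)$ I/Os of a cold start.

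Let $I$ be the set of the remaining levels, so that $|I|=\OO{\log_\beta\frac nM}$. For $i\in I$ we have $u_i>cM/\beta=\Omega(\beta B)$, because $\beta=2$ or $\beta^3=O(M/B)$. Hence Theorem~\ref{thm:pool} applies to these levels. Viewed as sets, the arguments of all pool operations are determined by the operations on the queue alone. The same holds for the answers of the queue, so none of these depend on the multiplier $a$.

Leave aside for the moment the operations on $Q$ and the sorting of batches. A call of \serve\ on a level outside $I$ is then free. A call on level $i\in I$ makes $O(1)$ operations on $\Pi_i$. For each $j<i$, it also merges tombstones and creates a pool, at a cost of $O(u_{j+1}/B)$ I/Os. As the $u_j$ grow geometrically, the call costs $O(u_i/B)$ amortized I/Os. This includes the preceding work in \delete\ or \findmin. By Lemma~\ref{lem:count}, these costs sum to $O((X|I|+n)/B)$.

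By the same lemma, the operations on $Q$ and the sorting of batches cost $O(\sort n)$ more. So do the start and the end of the epoch. The total is
\[
\OO{\sort n+\frac XB\log_\beta\frac nM}.
\]
We charge the first term to the $\Omega(n)$ operations of the previous epoch, and the second to the removals. Throughout both epochs the number of elements is $\Theta(n)$, unless it is $O(1)$. Finally, $\log_{\MB}\NB=O(\log_\beta\NM)$, and in case (b) we have $\log\beta=\Theta(\log\log n)$.
\end{proof}

\section{Lower bounds}

The bounds in this section apply to cache-aware queues with $M\ge2B$. The queues may be randomized, but must always answer correctly. Let $t_U$, $t_E$ and $t_D$ be the expected amortized costs of \update, \extmin\ and \delete\ on queues of $O(N)$ elements. \delete$(k)$ can be implemented as \update$(k,-\infty)$ followed by \extmin. So a lower bound on $t_U+t_E+t_D$ also holds for $t_U+t_E$. We assume throughout that $N/M$ exceeds a sufficiently large constant.

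\subsection{The comparison model}

Here keys are indivisible. Main memory holds $M$ keys and a block holds $B$ keys. Keys can be moved and duplicated, and two keys in main memory can be compared, with outcome $<$, $=$ or $>$. All other information, including priorities and the outcomes of earlier comparisons, is available for free.

The first bound follows the counting method of \cite{AV88,AKL93}. It shows that the $O(1/B)$ insertion bound of \cite{BGI25} does not extend to \update.

\begin{theorem}\label{thm:lbu}
In the comparison model, $t_U=\Om{\frac1B\log_{\MB}\NB}$, whatever the value of $t_E$.
\end{theorem}

\begin{proof}
Call \update$(i,0)$ for $i=1,\dots,N$. Then call \update$(k_t,1)$ for $t=1,\dots,R$, where the $k_t$ are independent and uniform in $\{1,\dots,N\}$. Finish with $N+1$ calls of \extmin, the last of which must report an empty queue. Let $T$ be the expected number of I/Os. We will let $R\to\infty$, so that only $t_U$ matters.

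Link two arguments if their keys were compared and found equal. Every $k_t$ is connected by links to one of the first $N$ arguments. Otherwise, adding $\frac12$ to all keys in its component would change no outcome, but would create an extra element. Thus the outcomes determine $(k_1,\dots,k_R)$, which has entropy $R\log N$.

We may assume that the order of the keys in main memory is always known. A new argument has at most $2M+1$ possible positions in this order. The internal order of a block is known from when it was written, so reading it has at most $\binom{2M+B}{B}$ outcomes. Hence
\[
R\log N\le(N+R)\log(2M+1)+T\cdot\OO{B\log\tfrac MB},
\]
which gives $t_U=\Om{\frac1B\cdot\frac{\log(N/M)}{\log(M/B)}}$.

It remains to show that $t_U=\Omega(1/B)$. With probability at least $\frac12$, an interval of $10M$ consecutive keys $k_t$ contains $5M$ distinct values. For each such value, an argument inside the interval is linked to one outside it. So the value is in main memory at the start or at the end of the interval, or it is read or written during the interval. This takes at least $3M/B$ I/Os.
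\end{proof}

In the next proof, comparisons push keys down a binary tree, as in the adversary of \cite{BF03}. The bit-reversal order forces every deleted key to keep descending.

\begin{theorem}\label{thm:lbc}
In the comparison model, $t_U+t_E=\Om{\frac1B\log_2\NM}$.
\end{theorem}

\begin{proof}
Keys are infinite bit strings in lexicographic order, with positions $0,1,2,\dots$. Let $n=\Theta(N)$ be a power of two. For $0\le t<n$, let $y_t$ list the bits of $t$ starting from the least significant one, and call \update$(y_t,t)$.

Then perform steps $t=0,\dots,n-1$. If $t<n/2$ and $32$ divides $t$, step $t$ begins with \delete$(x_t)$ for an independent, uniformly random string $x_t$. Every step ends with \extmin. Almost surely all keys are distinct, so step $t$ returns $y_t$.

The bits of the $y_t$ are public, and the bits of the $x_t$ are initially hidden. To compare two different keys, we examine their positions in order and reveal hidden bits, until the keys differ. The algorithm's behavior depends only on revealed bits, so hidden bits remain uniform and independent. Let $J=\{j:M\le2^j\le n/2\}$. There are $W=\Om{n\log\frac nM}$ pairs $(t,j)$ such that $x_t$ is defined and $j\in J$.

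For each such pair, \emph{bit $j$ of $x_t$ is revealed during one of the steps $t,\dots,t+2^j-1$}. Indeed, some $y_{t'}$ with $t'$ in this range has the same first $j$ bits as $x_t$. If bit $j$ of $x_t$ were still hidden after step $t'$, we could replace $x_t$ by $y_{t'}$ without changing any outcome so far. Step $t'$ would then return a deleted key.

A \emph{test} is an examination of a position $j\in J$ that reveals at least one bit. It \emph{succeeds} if the two bits differ, which has probability $\frac12$ given the past. There are at least $W/2$ tests, so at least $W/4$ succeed in expectation. Assign to each successful test one pair $(t,j)$ whose bit it reveals.

Call $(t,j)$ \emph{crowded} if some other $x_{t'}$ with $|t-t'|\le2^{j+1}$ has the same first $j$ bits as $x_t$. There are at most $2^j/8$ candidates $t'$, so this has probability at most $\frac18$. Hence in expectation at least $W/8$ successful tests are assigned uncrowded pairs.

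Cut the execution of the steps into rounds, each of which makes at most $M/B$ I/Os and meets at most $M$ steps. An execution with $T$ I/Os needs $O((TB+n)/M)$ rounds. At most $3M$ keys appear in main memory during a round, so their trie has fewer than $3M$ branching nodes. Every successful test of the round takes place at one of these nodes.

Suppose that two of them take place at the same node, and are assigned $(t,j)$ and $(t',j)$. Then $t\ne t'$ and $|t-t'|\le2^j+M\le2^{j+1}$, so both pairs are crowded. A round therefore has fewer than $3M$ successful tests with uncrowded pairs. We conclude that $W=O(B\,\mathbb E[T]+n)$, and the theorem follows.
\end{proof}

\subsection{The cell-probe model}

Now main memory holds $Mw$ arbitrary bits and a block holds $Bw$ arbitrary bits. Keys, priorities and block addresses have $w$ bits, where $4\log N\le w=O(\log N)$. An I/O reads one block and may overwrite it.

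\begin{theorem}\label{thm:lbp}
In the cell-probe model,
\[
t_U+t_E=\Om{\frac1B\left(1+\frac{\min\{B,\log(N/M)\}}{\log\log N}\right)}.
\]
In particular, $t_U+t_E=\Om{\frac1B\log_{\log N}\NM}$ if $B\ge\log N$.
\end{theorem}

We fix $\delta=2^{-54}$, then a sufficiently small constant $\gamma>0$, and then a sufficiently large constant $h_0$. Let
\[
h=\left\lfloor\frac{\min\{B,\log(N/M)\}}{4\log w}\right\rfloor .
\]
If $h<h_0$, the claim is $\Omega(1/B)$. This holds because $N$ random keys that are inserted and later extracted need $\Omega(Nw)$ bits of storage.

So let $h\ge h_0$, which also makes $N$ large. Put $\beta=hw$, $m=\lfloor N/(6\beta^h)\rfloor$, $n=m\beta^h$ and $U=N^3$. Since $\beta^h\le w^{2h}\le\sqrt{N/M}$, we have $m\ge\sqrt{NM}/12\ge M/\gamma$ and $n\ge N/12$.

\subsubsection{The operation sequence}

Take a complete $\beta$-ary tree of height $h$. A leaf stands for $m$ deletions. Let $v$ be a node of height $j\ge1$, so that each of its children contains $K=m\beta^{j-1}$ deletions. It has a $K\times w$ matrix $Y_v$ of independent uniform keys from $[U]=\{1,\dots,U\}$, and it stands for the following operations:
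\begin{enumerate}
\item \update$(y,2j)$ for every entry $y$ of $Y_v$, and then \update$(U+j,2j+1)$;
\item the operations of its children, in order;
\item calls of \extmin\ until the key $U+j$ is returned.
\end{enumerate}
Each deletion independently draws a \emph{label}, which is $0$ with probability $\frac12$ and is each $j\in[h]$ with probability $\frac1{2h}$. With label $0$, it deletes a fresh uniform key from $[U]$. With label $j$, let $v$ be its ancestor of height $j$, and suppose that it is the $i$-th deletion within its child of $v$. It then chooses a uniformly random entry in row $i$ of $Y_v$ and deletes that key.

The matrices hold $n$ keys in total, so the root stands for at most $5n\le N$ operations. Suppose, for a contradiction, that they take at most $\gamma^2nh/B$ expected I/Os. Fix the coins of the data structure so that this still holds.

\subsubsection{Choosing a node}

For a node $u$ with parent $v$, let $T(u)$ be the number of I/Os during $u$. Let $q(u)$ be the number of blocks that are accessed both during $u$ and during the rest of $v$. As in \cite{PD06,ELY17}, we assign each pair of consecutive accesses to a block to their lowest common ancestor. Such a pair contributes to $q(u)$ for at most two nodes $u$. So $\sum_uq(u)$ is at most twice the number of I/Os.

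Choose $j\in[h]$ uniformly, and then $u$ uniformly among the $n/K$ nodes of height $j-1$. Then
\[
\mathbb E\left[\frac{q(u)}K\right]\le\frac{2\gamma^2}B,\qquad
\mathbb E\left[\frac{T(u)}K\right]\le\frac{\gamma^2h}B\le\gamma^2,\qquad
\mathbb E\left[\frac{T(v)}K\right]\le\frac{\gamma^2\beta h}B .
\]
By Markov's inequality we can fix $j$ and $u$ such that, with probability at least $1-4\gamma$,
\begin{equation}\label{eq:cheap}
q(u)\le q:=\gamma K/B,\qquad T(u)\le\gamma K,\qquad T(v)\le T:=\beta hq .
\end{equation}

Put $\kappa=K/h$, and note that $\kappa\to\infty$ as $N\to\infty$. A deletion in $u$ is \emph{decisive} if it has label $j$ and no other deletion chooses the same entry of $Y_v$. The $K$ deletions of $u$ use different rows, so they are decisive independently, each with probability at least $\frac1{2h}(1-\frac\beta{2hw})=\frac1{4h}$.

Let $\mathcal E$ be the event that \eqref{eq:cheap} holds, that at least $\kappa/8$ deletions are decisive, and that the at most $N$ keys drawn from $[U]$ are distinct. By a Chernoff bound and a union bound, $\Pr[\mathcal E]\ge\frac12$.

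Call a deletion in $u$ \emph{open} if its label is $0$ or $j$. We fix the set of open deletions, and all random choices except $Y:=Y_v$ and the choices of the open deletions, so that $\Pr[\mathcal E]\ge\frac12$ still holds. Let $X\in[U]^{K'}$, where $K'\le K$, be the keys of the open deletions. Let $S$ be the set of those with label $j$. Each open deletion belongs to $S$ independently with probability $\frac1{h+1}$.

The state of the data structure at the start of $v$ is now fixed. The arguments of the operations in $u$ depend only on $X$, and those in the rest of $v$ depend only on $Y$.

\subsubsection{Certified deletions}

An \emph{advice} $z$ consists of
\begin{enumerate}
\item[(i)] a content of main memory;
\item[(ii)] addresses and contents of at most $q$ blocks;
\item[(iii)] a set of at most $q$ positive integers that are at most $T$.
\end{enumerate}
Given $z$ and any $X'\in[U]^{K'}$, we simulate $u$ with keys $X'$. We start from the main memory (i), and from the disk at the start of $v$ overwritten by (ii). The \emph{trace} of $X'$ consists of the sequence of accessed addresses, the final main memory, and the final contents of the blocks accessed by the I/Os whose serial numbers are in (iii). If the simulation does not finish within $\gamma K$ I/Os, the trace is a special symbol.

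Since $M\le\gamma K$, there are at most $2^b$ advices and at most $2^b$ traces, where $b=c\gamma Kw$ for an absolute constant $c$. Let $G_z(X)$ be the set of open deletions whose key in $X$ occurs in \emph{every} $X'$ that has the same trace as $X$ under $z$.

\begin{lemma}\label{lem:cert}
For every $Y$ there is a set $\mathcal Z(Y)$ of at most $2^{2\gamma\kappa}$ advices such that, whenever $\mathcal E$ occurs, $|G_z(X)\cap S|\ge\kappa/8$ for some $z\in\mathcal Z(Y)$.
\end{lemma}

\begin{proof}
Assume $\mathcal E$, and take the following advice $z$. Part (i) is the main memory at the start of $u$. Part (ii) lists the blocks accessed both in $u$ and earlier in $v$, with their contents at the start of $u$. Part (iii) gives the serial number of the first access in $u$ to each block that is accessed again in $v$ after $u$.

The execution before $u$ is determined by $Y$. Given $Y$, this advice is therefore described by two subsets of size at most $q$ of sets of size at most $T$. As $B\ge4h\log w$, the number of possibilities is at most
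\[
(eT/q)^{2q}\le(ew^3)^{2\gamma K/B}\le2^{2\gamma\kappa}.
\]

The simulation of $X$ under $z$ is the true execution of $u$, since every block that it accesses starts with its true content. Let $X'$ have the same trace. Its simulation accesses the same blocks, so it is the true execution of $u$ on the input in which $X$ is replaced by $X'$. After $u$, the two executions have the same main memory. Their disks differ only in blocks that the first execution does not access in the rest of $v$. So they return the same answers until $v$ ends.

Let $y$ be the key of a decisive deletion. On input $X$, it is not returned by the final extractions of $v$. If $y$ did not occur in $X'$, it would still be in the queue with priority $2j$ when these extractions begin, and it would be returned. Hence $y$ occurs in $X'$. So all decisive deletions belong to $G_z(X)\cap S$.
\end{proof}

We now show that a fixed advice almost never achieves this. The conditioning step in the proof is the density-restoring argument of \cite{GLMWZ16,CDGS18}.

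\begin{lemma}\label{lem:guess}
Fix an advice $z$. For all but a $2^{-2b}$ fraction of the matrices $Y$,
\[
\Pr\bigl[\,|G_z(X)\cap S|\ge\kappa/8\;\big|\;Y\,\bigr]\le4\cdot2^{-\kappa/3}.
\]
\end{lemma}

\begin{proof}
Write $G=G_z(X)$. Since $\mathbb E|S|\le\kappa$, we have $\Pr[|S|>2\kappa]\le e^{-\kappa/3}$.

Next we show that $G$ is usually small. For a given trace, at most $K$ keys are common to all $X'$ with that trace. So with $g=\lceil\delta K\rceil$, at most $2^b\,2^KK^gU^{K'-g}$ vectors $X$ have $|G|\ge g$. Given $Y$ and any $S$ with $|S|\le2\kappa$, each vector has probability at most $U^{2\kappa-K'}$. Using $K\le U^{1/3}$ and $2\kappa\le\delta K/3$, we get for every $Y$
\[
\Pr\bigl[\,|S|\le2\kappa,\ |G|>\delta K\;\big|\;Y\,\bigr]\le2^{b+K}U^{-\delta K/3}=2^{b+K}N^{-\delta K}\le2^{-\kappa},
\]
because $\gamma$ is small and $w=O(\log N)$.

Let $\mathcal F$ be the event that $|S|\le2\kappa$, $|G|\le\delta K$ and $|G\cap S|\ge\kappa/8$. Let $\mathcal Y$ be the set of matrices $Y$ with $\Pr[\mathcal F\mid Y]>2\cdot2^{-\kappa}$. It suffices to prove that $\Pr[Y\in\mathcal Y]\le2^{-2b}$, so suppose otherwise.

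Choose a set $J$ of matrix positions, and values $y$ for them, that maximize $2^{-|J|}\Pr[Y\in\mathcal Y\mid Y_J=y]$. Comparison with $J=\emptyset$ shows that $|J|\le2b$. From now on, draw $Y$ uniformly from the matrices in $\mathcal Y$ with $Y_J=y$, so that $\Pr[\mathcal F]>2\cdot2^{-\kappa}$. By maximality, for all $J'$ disjoint from $J$ and all $y'$,
\begin{equation}\label{eq:dense}
\Pr[Y_{J'}=y']\le2^{|J'|}U^{-|J'|}.
\end{equation}

Let $S_J\subseteq S$ be the open deletions that choose a position in $J$. If $\mathcal F$ occurs, then $|S_J|\ge\kappa/16$ or $|G\cap(S\setminus S_J)|\ge\kappa/16$. We use the Chernoff bound that a sum of independent indicators with mean at most $\delta\kappa$ reaches $\kappa/16$ with probability at most $(16e\delta)^{\kappa/16}\le2^{-3\kappa}$.

Each position is chosen with probability at most $\frac1{hw}$. So $\mathbb E|S_J|\le\frac{2b}{hw}=2c\gamma\kappa\le\delta\kappa$, and the first alternative has probability at most $2^{-3\kappa}$.

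For the second alternative, modify the experiment by giving the deletions in $S\setminus S_J$ fresh uniform keys. These deletions chose distinct positions outside $J$. By \eqref{eq:dense}, every event in $(X,S,S_J)$ that implies $|S|\le2\kappa$ is at most $2^{2\kappa}$ times as likely in the original experiment as in the modified one.

In the modified experiment, condition on $S_J$ and on the positions that its members chose. The keys of the other open deletions are then uniform and independent of their labels. So even given $X$, each of these deletions belongs to $S$ independently with probability at most $1/h$. If $|G|\le\delta K$, then $|G\cap(S\setminus S_J)|$ has mean at most $\delta\kappa$, and it reaches $\kappa/16$ with probability at most $2^{-3\kappa}$.

Altogether $\Pr[\mathcal F]\le2^{-3\kappa}+2^{2\kappa}2^{-3\kappa}\le2\cdot2^{-\kappa}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbp}]
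With probability at least $1-2^{-b}$, the matrix $Y$ satisfies the bound of Lemma~\ref{lem:guess} for all advices at once. For such $Y$, we take a union bound over $\mathcal Z(Y)$. By Lemma~\ref{lem:cert},
\[
\Pr[\mathcal E]\le2^{-b}+2^{2\gamma\kappa}\cdot4\cdot2^{-\kappa/3}<\tfrac12,
\]
a contradiction. So the at most $N$ operations take more than $\gamma^2nh/B=\Omega(Nh/B)$ expected I/Os.
\end{proof}

For $N\ge M^4$, the bound also holds for the most expensive operation of the stricter interface of \cite{ELY17}. There, \ins\ needs an absent key and \deckey\ needs a present key. First insert the keys $1,\dots,N$ with priority $\infty$. Then run $\Theta(N^{2/3})$ independent sequences as above, with $\lfloor N^{1/3}\rfloor-1$ in place of $N$. Use \deckey\ for \update, simulate \delete\ as before, and reinsert every extracted key with priority $\infty$. The proof applies to each sequence, because it assumes nothing about the initial state of the memory.

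\section{Application to undirected shortest paths}

A faster queue does not by itself speed up the known SSSP algorithms. Dijkstra's algorithm must not reinsert a settled node, and it cannot afford an I/O per edge to find out whether a neighbor is settled. The remedy of \cite{KS96} cancels such insertions afterwards, using $\Theta(E)$ removals.

We avoid these insertions altogether. Munagala and Ranade \cite{MR99} observed that, in breadth-first search, only the two previous layers need to be checked. Meyer and Zeh \cite{MZ03} exploit the fact that a long edge can be relaxed late. We combine the two ideas by giving every edge its own layers, whose width is the weight of the edge.

\begin{theorem}\label{thm:sssp}
Let a simple undirected graph with $V$ nodes, $E$ edges and positive weights be given by its adjacency lists. Single-source shortest paths can be computed deterministically and cache-obliviously in $\OO{V+\sort E+\frac VB\log_2\frac VM}$ I/Os. For $B\ge\log_2\frac VM$ this is $O(V+\sort E)$.
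\end{theorem}

\begin{proof}
We keep nodes in a queue $H$ from Theorem~\ref{thm:pq}(a), which initially holds the source with priority $0$. We also keep an ordinary queue $R$ of \emph{records}, ordered by time and then by edge.

Let $v$ be a node that is settled with distance $d(v)$, and let $e$ be an incident edge of weight $\ell$. We write $\tau(v,e)$ for the smallest multiple of $\ell$ that is larger than $d(v)$. It can be found in main memory, by additions and comparisons if desired.

Let $p$ be the smallest priority in $H$ and let $(\tau,e)$ be the first time and edge in $R$, taking $\infty$ for an empty queue. Until both queues are empty, we perform the applicable step:
\begin{enumerate}
\item If $p<\tau$, extract the minimum $v$ of $H$ and settle it with $d(v)=p$. For every incident edge $e'$, of weight $\ell$, insert into $R$ a \emph{request} with time $\tau(v,e')$ and a \emph{notice} with time $\tau(v,e')+\ell$. Both records carry $e'$, $\ell$, $v$ and $d(v)$.
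\item If $\tau\le p$, extract all records with time $\tau$ and edge $e$. If there is exactly one, and it is a request from $v$, call \update$(v',d(v)+\ell)$, where $v'$ is the other endpoint of $e$ and $\ell$ is its weight.
\end{enumerate}

Since $d(v)<\tau(v,e)\le d(v)+\ell$, the value $\min\{p,\tau\}$ never decreases. Moreover, the records with time $\tau$ are extracted after all settlements with distance less than $\tau$, and before all other settlements. We show by induction that $H$ contains no settled node and that all settled distances are correct.

Consider the extraction of a request from $v$ for the edge $e=\{v,v'\}$, at time $\tau$. If $v'$ is not settled, it has issued no record, and the update is made. If $v'$ is settled, then
\[
\tau-2\ell\le d(v)-\ell\le d(v')<\tau .
\]
So $\tau(v',e)$ is $\tau-\ell$ or $\tau$. The notice or the request of $v'$ is then extracted in the same step, and no update is made. Thus the update is made exactly if $v'$ is unsettled.

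Every priority in $H$ is the length of a path from the source. Suppose that a node $x$ is about to be settled with a priority $p$ larger than its true distance. Let $v'$ be the first unsettled node on a shortest path to $x$, and let $v$ be its predecessor. The request from $v$ for the edge $\{v,v'\}$ has time at most $d(v)+\ell<p$, so it has been extracted. Hence $v'$ is in $H$ with a priority smaller than $p$, a contradiction. The same argument shows that every reachable node is settled.

Reading the adjacency lists takes $O(V+E/B)$ I/Os. The $O(E)$ operations on $R$, and the $O(E)$ calls of \update\ and \findmin\ on $H$, take $O(\sort E)$ I/Os. The at most $V$ calls of \extmin\ take $\OO{\frac VB\log_2\frac VM}$ I/Os.
\end{proof}

\end{document}
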